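\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bU}{\mathbf U}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\cO}{\mathcal O}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Stability of general standing periodic waves in MTM]{Spectral and orbital stability of general standing periodic waves in the massive Thirring model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spectral stability of all standing periodic waves of the massive Thirring model, with no reduction imposed on the two components. A wave is spectrally stable if and only if its eight eigenvalues all lie on the imaginary axis or all lie on the diagonals. This proves a criterion that Cui and Pelinovsky obtained with the help of numerics, and extends it from their two-parameter family to the full three-parameter family. We then show that the two stable configurations have opposite nonlinear dynamics. Waves with imaginary eigenvalues are orbitally stable in $L^2$ and $H^1$ for every multiple of the period. Waves with diagonal eigenvalues are orbitally stable for co-periodic perturbations, but they are nonlinearly unstable for every higher multiple of the period and for compactly supported perturbations. All other waves are nonlinearly unstable for every large multiple of the period.
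\end{abstract}

\maketitle

{\bf Keywords:} massive Thirring model, periodic waves, Floquet discriminant, orbital stability, subharmonic perturbations, B\"acklund transformation.

\section{Introduction}

The massive Thirring model (MTM) \cite{Th} is an integrable cubic Dirac system in one space dimension. In laboratory coordinates, the equations for $\bu=(u,v)$ are
\begin{equation}\label{mtm}
i(u_t+u_x)+v+|v|^2u=0,\qquad i(v_t-v_x)+u+|u|^2v=0 .
\end{equation}
They express the compatibility of the linear system \cite{Mi}
\begin{equation}\label{lax}
\psi_x=L\psi,\qquad \psi_t=M\psi,
\end{equation}
where
\begin{align*}
L&=\tfrac i4\big(z-z^{-1}+|u|^2-|v|^2\big)\sigma_3-\tfrac i2\big(\lambda\hat v-\lambda^{-1}\hat u\big),\\
M&=\tfrac i4\big(z+z^{-1}-|u|^2-|v|^2\big)\sigma_3-\tfrac i2\big(\lambda\hat v+\lambda^{-1}\hat u\big).
\end{align*}
Throughout, $z=\lambda^2\in\C^*=\C\setminus\{0\}$, $\sigma_3=\operatorname{diag}(1,-1)$, and $\hat u=\left(\begin{smallmatrix}0&\bar u\\ u&0\end{smallmatrix}\right)$.

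System \eqref{mtm} is globally well posed in $H^k(\R)$ for every $k\ge0$ \cite{Ca}. Signals travel with speed at most one, so this also gives global solutions for data in $H^k_{\rm loc}$, and these are local limits of smooth solutions. The symmetries of \eqref{mtm} include translations, phase rotations, and the Lorentz boosts
\begin{equation}\label{boost}
(u,v)(x,t)\mapsto\Big(\big(\tfrac{1-c}{1+c}\big)^{1/4}u,\ \big(\tfrac{1+c}{1-c}\big)^{1/4}v\Big)\Big(\frac{x+ct}{\sqrt{1-c^2}},\frac{t+cx}{\sqrt{1-c^2}}\Big),\qquad |c|<1 .
\end{equation}

Dirac solitons are orbitally stable in $H^1$ \cite{PS} and in $L^2$ \cite{CPS}. The spectral stability of backgrounds of constant amplitude is analyzed in \cite{CP,ZP}. Periodic waves were studied by Cui and Pelinovsky \cite{CP} in the case where the two profiles are complex conjugate. They showed analytically that certain bands in the $\lambda$-plane produce only neutral modes, and they located the Lax spectrum numerically. This led them to the criterion that a wave is spectrally stable exactly when its eight eigenvalues lie on the imaginary axis or on the diagonals. (The abstract of the journal version states the sufficiency part.) They posed two further problems: to remove the reduction, and to prove the conclusions analytically.

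\medskip

{\em Our aim is to solve both problems and to decide which of the spectrally stable waves are stable in the nonlinear dynamics.}

\medskip

A standing wave $\bu=\bU(x)e^{-i\omega t}$, with $\bU=(U,V)$ and $\omega\in\R$, satisfies
\begin{equation}\label{ode}
iU'+\omega U+V+|V|^2U=0,\qquad -iV'+\omega V+U+|U|^2V=0 .
\end{equation}
Put $\rho=|U|^2+|V|^2$ and $W=U\bar V$. System \eqref{ode} has the first integrals
\[
F=|U|^2-|V|^2,\qquad b=-\omega\rho-|W|^2-2\re W .
\]
We call $\bU$ a {\em standing periodic wave} if $\rho$ is periodic and nonconstant. If $\ell$ is the minimal period of $\rho$, then $\bU(x+\ell)=e^{i\theta}\bU(x)$ for some $\theta\in\R$. The waves of \cite{CP} are those with $F=0$. The eight {\em eigenvalues} of the wave are the values of $\lambda$ for which $z=\lambda^2$ is one of the four roots of
\begin{equation}\label{P}
P(z)=\tfrac14\big(z+z^{-1}-2\omega\big)^2-\tfrac12F\big(z-z^{-1}\big)+h,\qquad h=\tfrac14F^2-b .
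\end{equation}
Multiple roots are allowed. Two configurations are distinguished.
\begin{itemize}
\item The wave is of {\em imaginary type} if all eigenvalues lie on $i\R$, that is, if all roots of $P$ are negative. Examples are both families in region III of \cite{CP} and their continuations to small $F\ne0$.
\item The wave is of {\em diagonal type} if all eigenvalues lie on the diagonals, that is, if all roots of $P$ lie on $i\R$. This forces $P$ to be even, and it is equivalent to $\omega=F=0$, $b<0$. (There is no periodic wave with $\omega=F=b=0$, by \eqref{R} below.)
\end{itemize}

For $N\in\mathbb N$, we place subharmonic perturbations in the space
\[
X_N^k=\{\bu\in H^k_{\rm loc}(\R,\C^2):\ \bu(x+N\ell)=e^{iN\theta}\bu(x)\}
\]
with the norm of $H^k(0,N\ell)$, as is done for the NLS equation in \cite{GH}. The orbit of the wave is the compact set $\cO=\{e^{i\theta_0}\bU(\cdot+x_0):\theta_0,x_0\in\R\}$. We use the following notions.
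\begin{itemize}
\item The wave is {\em spectrally stable} if the linearized problem \eqref{lin} has no nonzero bounded solution on $\R$ with $\re\Lambda>0$.
\item It is {\em orbitally stable} in $X_N^k$ if, for each $\varepsilon>0$, all solutions that start close enough to $\cO$ stay within distance $\varepsilon$ of $\cO$ for all $t\in\R$.
\item It is {\em $N$-unstable} if there is $\varepsilon_0>0$ such that, for every $k$, there are smooth solutions that start arbitrarily close to $\bU$ in $X_N^k$ and satisfy
\begin{equation}\label{escape}
\int_J\big|\,|u(x,t)|^2-|v(x,t)|^2-F\,\big|\,dx\ge\varepsilon_0
\end{equation}
for some $t>0$ and some interval $J$ of length $\ell$. The integrand vanishes on $\cO$, so this excludes orbital stability in every $X_N^k$.
\end{itemize}

\begin{theorem}\label{main}
Let $\bU$ be a standing periodic wave with arbitrary $(\omega,b,F)$.
\begin{enumerate}
\item[(a)] It is spectrally stable if and only if it is of imaginary or diagonal type.
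\item[(b)] If it is of imaginary type, it is orbitally stable in $X_N^0$ and $X_N^1$ for every $N$.
\item[(c)] If it is of diagonal type, it is orbitally stable in $X_1^0$ and $X_1^1$, and it is $N$-unstable for every $N\ge2$.
\item[(d)] If it is of neither type, it is $N$-unstable for all sufficiently large $N$.
\item[(e)] If it is not of imaginary type, there is $\varepsilon_0>0$ such that, for every $k$, \eqref{escape} occurs for data $\bU+\bw$ with $\bw\in C_c^\infty(\R)$ arbitrarily small in $H^k(\R)$.
\end{enumerate}
\end{theorem}

In particular, the diagonals drop out of the criterion at the nonlinear level.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{A standing periodic wave of the MTM is orbitally stable for every multiple of its period if and only if all eight eigenvalues are purely imaginary.}}
\medskip

The squared eigenfunctions of the MTM are due to Kaup and Lakoba \cite{KL}. For periodic waves of other integrable equations, the method was developed by Deconinck and coauthors, see \cite{DU,UD}. Subharmonic orbital stability for the NLS equation was obtained from higher conserved quantities in \cite{DU,GP}. The closest analytic work concerns the derivative NLS equation. Following the study \cite{CPU}, Ling, Tang and Yu \cite{LTY} classified the subharmonic spectral stability of its elliptic solutions. Our Proposition \ref{p-spec} is the MTM counterpart of their Theorem 1 and uses a similar continuation argument.

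Our nonlinear results build on three classical ideas. Conservation of the periodic spectrum can yield stability \cite{McK}. A potential with finitely many open gaps satisfies a stationary equation \cite{Fl}. Nonreal double points generate homoclinic orbits through B\"acklund transformations \cite{EFM,LM}. Here the first two must be adapted to $L^2$ potentials in a non-self-adjoint problem. The third does not apply directly to the diagonal waves, which have no growing modes.

\medskip
{\bf Organization of the paper.} Section \ref{s2} describes the waves. Section \ref{s3} expresses the whole stability spectrum through the Floquet discriminant. Section \ref{s4} locates the Lax spectrum and proves part (a). Orbital stability is proved in Section \ref{s5} and nonlinear instability in Section \ref{s6}. Section \ref{s7} lists the remaining questions.

\section{Families of standing periodic waves}\label{s2}

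Every solution of \eqref{ode} satisfies
\begin{equation}\label{rhoW}
\rho'=4\im W,\quad W'=i(2\omega+\rho)W+i\rho,\quad 4|W|^2=\rho^2-F^2,\quad 2\re W=h-\omega\rho-\tfrac14\rho^2 .
\end{equation}
Consequently,
\begin{equation}\label{R}
(\rho')^2=4R(\rho),\qquad \rho''=2R'(\rho),\qquad R(\rho)=\rho^2-F^2-\big(h-\omega\rho-\tfrac14\rho^2\big)^2 .
\end{equation}
The first proposition says to what extent the parameters determine the wave.

\begin{proposition}\label{p-waves}
Let $\bU$ be a standing periodic wave, and let $[\rho_-,\rho_+]$ be the range of $\rho$.
\begin{enumerate}
\item[(i)] We have $\bU(x+\ell)=e^{i\theta}\bU(x)$ for some $\theta$. The wave belongs to a local family in which $\bU$, $\ell$ and $\theta$ depend smoothly on $(\omega,b,F)$.
\item[(ii)] There is $d_0>0$ such that, for every solution $\bU_1$ of \eqref{ode} with the same $(\omega,b,F)$, either $\bU_1\in\cO$ or $|\bU_1|^2$ stays at distance at least $d_0$ from $[\rho_-,\rho_+]$.
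\item[(iii)] If $P$ has a nonreal root, the second alternative does not occur.
\end{enumerate}
\end{proposition}

\begin{proof}
For given parameters, $(\rho,\rho')$ determines $W$ by \eqref{rhoW}, and hence determines $(U,V)$ up to a common phase. Since $\rho$ is periodic and nonconstant, $\rho_\pm$ are simple roots of $R$. So the closed orbit of \eqref{R} persists smoothly, and $[\rho_-,\rho_+]$ is a component of $\{R\ge0\}$. This gives (i) and (ii).

For (iii), let $\rho_0\ge0$ be a root of $R$. Then there are real $U_0,V_0$ with $U_0^2+V_0^2=\rho_0$, $U_0^2-V_0^2=F$ and $2U_0V_0=h-\omega\rho_0-\rho_0^2/4$. Expanding the product gives
\[
4\beta^4P(-\beta^2)=Q(\beta)Q(-\beta),\qquad Q(\beta)=\beta^4+2V_0\beta^3+(2\omega+\rho_0)\beta^2-2U_0\beta+1 .
\]
(Relations of this kind between the roots of $R$ and $P$ go back to \cite{Ka}; see \cite{CP} for $F=0$.) Thus the roots of $Q$ satisfy $\beta_j^2=-z_j$, where $z_j$ are the roots of $P$.

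Let $z_1=\bar z_2$ be nonreal, and fix a square root $\beta_1$ of $-z_1$. Replacing $Q(\beta)$ by $Q(-\beta)$ does not change $\rho_0$, so we may assume that $\beta_1$ and $\bar\beta_1$ are roots of $Q$. The other two roots satisfy $\beta_3\beta_4=|\beta_1|^{-2}$ and $\beta_3^2+\beta_4^2=-z_3-z_4$. This leaves at most two choices for $Q$, and hence for $\rho_0$. Therefore $\rho_\pm$ are the only nonnegative roots of $R$. Since $R(0)\le0$ and $R(+\infty)=-\infty$, we get $\{\rho\ge0:R(\rho)\ge0\}=[\rho_-,\rho_+]$.
\end{proof}

We write $\langle\cdot\rangle$ for the mean over a period. The next proposition collects what is needed about the diagonal waves.

\begin{proposition}\label{p-diag}
For every $a>0$ there is a wave with $\omega=F=0$ and $b=-a^2$. It satisfies $d\ell/da<0$ and
\begin{equation}\label{kappa}
\langle\re W\rangle=-\kappa,\qquad \langle\re W^{-1}\rangle=\kappa/a^2
\end{equation}
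for some $\kappa=\kappa(a)\in(0,1)$. All nearby waves have the phase shift
\begin{equation}\label{theta}
\theta=\pi-\tfrac12F\ell\,\langle1+\re W^{-1}\rangle .
\end{equation}
\end{proposition}

\begin{proof}
Write $W=\xi e^{i\vartheta}$ with $\xi=\rho/2$. Then $\xi^2+2\xi\cos\vartheta=a^2$ and $\vartheta'=2\xi+2\cos\vartheta$. With $D=\sqrt{a^2+\cos^2\vartheta}$, this gives
\[
\xi=D-\cos\vartheta,\qquad \xi^{-1}=\frac{D+\cos\vartheta}{a^2},\qquad \vartheta'=2D,\qquad \ell=\int_0^{2\pi}\frac{d\vartheta}{2D}.
\]
Since $\langle D\cos\vartheta\rangle=0$, we obtain \eqref{kappa} with $\kappa=\langle\cos^2\vartheta\rangle$. For nearby waves, $W$ has no zeros, and $\arg U-\arg V$ still increases by $2\pi$ over a period. By \eqref{ode}, $(\arg U+\arg V)'=-F(1+\re W^{-1})$. These two facts give \eqref{theta}.
\end{proof}

\section{Floquet discriminant and squared eigenfunctions}\label{s3}

In this section $L$ and $M$ are evaluated at $\bU$. Define
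\[
K(x,\lambda)=M-\tfrac i2\omega\sigma_3=\frac i4\begin{pmatrix}A&-2\tilde B\\-2B&-A\end{pmatrix},
\]
where $A=z+z^{-1}-2\omega-\rho$, $B=\lambda V+\lambda^{-1}U$ and $\tilde B=\lambda\bar V+\lambda^{-1}\bar U$. System \eqref{ode} is equivalent to $K_x=[L,K]$, and
\begin{equation}\label{detK}
4\det K=\tfrac14A^2+B\tilde B=P(z).
\end{equation}
For no $\lambda$ does $B$ vanish identically in $x$, since otherwise $\rho$ would be constant by \eqref{detK}. As $K$ solves a linear equation, $K(x,\lambda)\neq0$ for all $x$ and $\lambda$. For real $\lambda$ we have $\tilde B=\bar B$, so $P>0$ on $(0,\infty)$. Hence the wave is of imaginary type exactly when all roots of $P$ are real.

Let $\Phi_x=L\Phi$ with $\Phi(0)=I$, and put $T=e^{i\theta\sigma_3/2}\Phi(\ell)$. Then
\[
e^{i\theta\sigma_3/2}\Phi(x+\ell)=\Phi(x)T,\qquad K(x)=\Phi(x)K(0)\Phi(x)^{-1}.
\]
Since $K(\ell)=e^{-i\theta\sigma_3/2}K(0)e^{i\theta\sigma_3/2}$, the matrix $T$ commutes with the nonzero traceless matrix $K(0)$. Using also $\det T=1$, we get
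\begin{equation}\label{TN}
T^N=\Delta_NI+S_NK(0),\qquad 1-\Delta_N^2=\tfrac14S_N^2P .
\end{equation}
The change $\lambda\mapsto-\lambda$ conjugates all these matrices by $\sigma_3$. For real $\lambda$ we have $T\in SU(2)$ and $K\in su(2)$. Thus $\Delta_N$ and $S_N$ are holomorphic functions of $z\in\C^*$ that are real on the real axis. We omit the index when $N=1$.

Away from the roots of $P$, we define $q$ and $p$ locally by
\[
q=\tfrac12\sqrt P,\qquad e^{i\ell p}=\Delta+iqS .
\]
The eigenvector of $K(0)$ for the eigenvalue $\pm iq$ is an eigenvector of $T$ for $e^{\pm i\ell p}$. Moreover, $\Delta_N=\cos N\ell p$ and $qS_N=\sin N\ell p$. The {\em Lax spectrum} consists of those $z$ for which $\Psi'=L\Psi$ has a nonzero bounded solution. It equals
\[
\Sigma=\{z\in\C^*:\Delta(z)\in[-1,1]\}=\{z\in\C^*:\Delta_N(z)\in[-1,1]\}.
\]
By \eqref{TN}, $\Sigma$ contains the roots of $P$, the zeros of $S_N$, and every real $z$ with $P(z)\ge0$. The next proposition gives the derivative of $p$ in closed form.

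\begin{proposition}\label{p-dp}
Let $G(z)=(z+z^{-1})^2-2\omega(z+z^{-1})-F(z-z^{-1})+4\langle\re W\rangle$. Then
\begin{equation}\label{dp}
p'(z)=\frac{G}{16zq},\qquad \Delta'(z)=-\frac{\ell SG}{16z}.
\end{equation}
For the branches with $4q\sim z+z^{-1}$, the function $p-\frac14(z-z^{-1})$ is holomorphic at $0$ and at $\infty$. Near these two points, $\Sigma$ coincides with the real axis.
\end{proposition}

\begin{proof}
Let $\Pi(x)=\frac12(I+K(x)/(iq))$ be the spectral projection of $K(x)$. Then $e^{i\ell p}=\tr(\Pi(0)T)$. Since $T$ commutes with $\Pi(0)$, we have $\tr(\Pi_\lambda(0)T)=0$. Using $T_\lambda=T\int_0^\ell\Phi^{-1}L_\lambda\Phi\,dx$, we obtain
\[
ip_\lambda=\langle\tr(\Pi L_\lambda)\rangle=\frac{\langle\tr(KL_\lambda)\rangle}{2iq}.
\]
A direct computation gives $\lambda\tr(KL_\lambda)=-\frac14\big[(z+z^{-1})A+2B\tilde B\big]$. The terms with $\rho$ cancel, and the mean is $-G/4$. This proves \eqref{dp}.

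As $z\to\infty$, we have $4q=z-2\omega-F+O(z^{-1})$ and $G=z^2-(2\omega+F)z+O(1)$, so $p'=\frac14+O(z^{-2})$. In the same way, $p'=\frac14z^{-2}+O(1)$ as $z\to0$. Hence $1/p$ is a local coordinate at each of these points. It is real on the real axis, where $P>0$, and so it is real nowhere else nearby.
\end{proof}

Linearizing \eqref{mtm} at the wave and separating the factor $e^{\Lambda t}$ leads to
\begin{equation}\label{lin}
\begin{aligned}
(i\partial_x+i\Lambda+\omega+|V|^2)u_1+(1+U\bar V)v_1+UVv_2&=0,\\
(-i\partial_x-i\Lambda+\omega+|V|^2)u_2+(1+\bar UV)v_2+\bar U\bar Vv_1&=0,\\
(-i\partial_x+i\Lambda+\omega+|U|^2)v_1+(1+\bar UV)u_1+UVu_2&=0,\\
(i\partial_x-i\Lambda+\omega+|U|^2)v_2+(1+U\bar V)u_2+\bar U\bar Vu_1&=0 .
\end{aligned}
\end{equation}
The {\em stability spectrum} is the set of $\Lambda$ for which \eqref{lin} has a nonzero bounded solution. By \cite{KL} and \cite[Proposition 3.2]{CP}, if $\Psi'=L\Psi$ and $K\Psi=\frac12\Lambda\Psi$, then
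\begin{equation}\label{sq}
\begin{aligned}
u_1&=\lambda^{-1}\Psi_2^2+U\Psi_1\Psi_2,&u_2&=\lambda^{-1}\Psi_1^2-\bar U\Psi_1\Psi_2,\\
v_1&=-\lambda\Psi_2^2-V\Psi_1\Psi_2,&v_2&=-\lambda\Psi_1^2+\bar V\Psi_1\Psi_2
\end{aligned}
\end{equation}
solves \eqref{lin}. This relation does not use $F=0$. A proof of stability also requires that no other spectrum exists, which we show next.

\begin{proposition}\label{p-spec}
The stability spectrum equals $\{\pm i\sqrt{P(z)}:z\in\Sigma\}$.
\end{proposition}

\begin{proof}
Let $\mathcal M(\Lambda)$ be the transfer matrix of \eqref{lin} over $[0,\ell]$, multiplied on the left by $\operatorname{diag}(e^{-i\theta},e^{i\theta},e^{-i\theta},e^{i\theta})$. It is entire in $\Lambda$. A nonzero bounded solution exists exactly when $\mathcal M(\Lambda)$ has an eigenvalue of modulus one. Let $z_1,\dots,z_4\in\C^*$ be the roots of $P(z)=-\Lambda^2$. We claim that
\begin{equation}\label{char}
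\det(\mu I-\mathcal M(\Lambda))=\prod_{j=1}^4(\mu-m_j^2),\qquad m_j=\Delta(z_j)+\tfrac12\Lambda S(z_j).
\end{equation}

For each $j$, take an eigenvector $\Psi(0)$ of $K(0)$ with eigenvalue $\Lambda/2$. Then $T\Psi(0)=m_j\Psi(0)$, so $\mathcal M$ multiplies the vector \eqref{sq} at $x=0$ by $m_j^2$. As $\Lambda\to\infty$, the four roots behave as $z\sim\mp2i\Lambda$ and $z^{-1}\sim\mp2i\Lambda$. We can normalize so that $\Psi(0)\to(1,0)$ for the upper sign and $\Psi(0)\to(0,1)$ for the lower sign. Divide \eqref{sq} by $-\lambda$ for the large roots and by $\lambda^{-1}$ for the small roots. The resulting vectors converge to the standard basis of $\C^4$, so \eqref{char} holds for large $\Lambda$.

The right side of \eqref{char} is entire in $\Lambda$, since it is symmetric in the roots of a monic quartic with constant term $1$. Hence \eqref{char} holds for all $\Lambda$. Finally, $m_j^{\pm1}$ are the eigenvalues of $T$ at $z_j$, so $|m_j|=1$ if and only if $z_j\in\Sigma$.
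\end{proof}

\section{Lax and stability spectra for general standing waves}\label{s4}

The function $\Delta$ is holomorphic and nonconstant. Therefore $\Sigma$ is a locally finite graph with analytic edges and no isolated points. Its vertices are the points where $\Delta^2=1$ or $\Delta'=0$. Let $\Sigma_+$ be the closure of $\Sigma\cap\{\im z>0\}$. By Proposition \ref{p-dp}, $\Sigma_+$ is a finite graph. We use two standard facts; compare \cite{BOT}.
\begin{itemize}
\item A vertex of $\Sigma$ with only one edge is a simple zero of $1-\Delta^2$. By \eqref{TN}, it is a root of $P$.
\item Every Jordan curve in $\Sigma$ encloses the origin, since otherwise the harmonic function $\im\Delta$ would vanish inside it. In particular, $\Sigma_+$ has no cycles.
\end{itemize}

For real $z_0\ne0$, let $\nu(z_0)$ be the number of edges of $\Sigma_+$ that end at $z_0$. If $P(z_0)>0$, then $\Sigma=\{\im p=0\}$ near $z_0$, and \eqref{dp} gives
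\begin{equation}\label{nu1}
\nu(z_0)=\ord_{z_0}G .
\end{equation}
Now suppose that $S_NP$ vanishes at $z_0$. Put $m=\ord_{z_0}P$ and $j=\ord_{z_0}S_N$. Let $s\in\{0,1,2\}$ be the number of sides of $z_0$ on which $P<0$. Near $z_0$, the set $\Sigma=\{S_N^2P\ge0\}$ consists of $m+2j$ arcs, and $2-s$ of them are real. Hence
\begin{equation}\label{nu2}
2\nu(z_0)=m+2j-2+s .
\end{equation}

\subsection{Waves of imaginary type}

The spectral problem is not self-adjoint. We show that its spectrum is real by counting the zeros of $G$.

\begin{proposition}\label{p-imag}
For a wave of imaginary type, $\Sigma_+$ is empty and $\Sigma=\{z\in\R\setminus\{0\}:P(z)\ge0\}$. The stability spectrum is $i\R$.
\end{proposition}

\begin{proof}
Let $Z$ be the finite set of real points where $P\le0$ and $SP=0$. At a point of $Z$, the derivative $\Delta'$ vanishes to order $m+2j-1$. So $\ord G=m+j-1$ by \eqref{dp}, and \eqref{nu2} with $N=1$ becomes
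\[
\ord G+\tfrac12s=\tfrac12m+\nu .
\]
Sum this identity over $Z$. The terms $m/2$ add up to $2$. The terms $s/2$ add up to the number of intervals that form $\{z\in\R:P<0\}\setminus Z$. On each such interval $\Delta^2>1$ and $S\ne0$, while $\Delta^2=1$ at its ends. By Rolle's theorem and \eqref{dp}, it contains a zero of $G$. Together with \eqref{nu1}, this shows that $G$ has at least
\begin{equation}\label{count}
2+\sum_{z_0<0}\nu(z_0)
\end{equation}
negative zeros, counted with multiplicity.

Suppose that $\Sigma_+\neq\emptyset$. This graph has no cycles and no free ends in the open upper half-plane. It therefore contains a simple arc that joins two real points $z_-<z_+$ through that half-plane. The arc and its mirror image form a Jordan curve, so $z_-<0<z_+$. By \eqref{count}, $G$ has at least three negative zeros. By \eqref{nu1}, $G(z_+)=0$. Since $G>0$ near $0$ and $+\infty$, it has at least two positive zeros, counted with multiplicity. This is impossible, because $z^2G$ is a quartic.

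Thus $\Sigma\subset\R$. At a point of $\Sigma$ with $P<0$ we would have $S=0$ by \eqref{TN}, and then $\nu\ge1$ by \eqref{nu2}. So there are no such points. Since $P$ takes all values in $[0,\infty)$ on $\Sigma$, Proposition \ref{p-spec} completes the proof.
\end{proof}

\subsection{Waves of diagonal type}

Let $\omega=F=0$ and $b=-a^2$. We use the variables
\begin{equation}\label{sy}
z=ie^{\zeta},\qquad y=\sinh\zeta,\qquad r=\cosh\zeta,
\end{equation}
so that $z+z^{-1}=2iy$ and $z-z^{-1}=2ir$.

\begin{proposition}\label{p-seg}
For a wave of diagonal type, $\Sigma_+$ is the segment of $i\R$ given by $\zeta\in\R$, $|y|\le a$. On this segment, with $p$ taken modulo $\pi/\ell$,
\begin{equation}\label{pq}
q=\tfrac12\sqrt{a^2-y^2},\qquad p=\int_y^a\frac{(\eta^2+\kappa)\,d\eta}{2\sqrt{(a^2-\eta^2)(1+\eta^2)}} .
\end{equation}
The integral equals $\pi/(2\ell)$ at $y=0$ and $\pi/\ell$ at $y=-a$, and $S_1$ has no zeros on $\Sigma_+$. The stability spectrum is $\{i\mu:\mu\in\R,\ |\mu|\le a\text{ or }|\mu|\ge\sqrt{1+a^2}\}$.
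\end{proposition}

\begin{proof}
By \eqref{kappa}, $G=(z+z^{-1})^2-4\kappa=-4(y^2+\kappa)$, and $P=a^2-y^2$. At the roots $y=\pm a$ we have $\ell p\in\pi\Z$. Thus \eqref{dp} gives \eqref{pq}, and the segment lies in $\Sigma$.

On the real axis both $P$ and $G$ are positive, so $\Sigma_+$ does not meet it, by \eqref{nu1}. Hence $\Sigma_+$ is a finite graph with no cycles and at most two free ends. It is therefore a single arc, namely the segment.

The product of $\ell$ and the integral at $y=-a$ lies in $\pi\Z$ and is continuous in $a$. As $a\to\infty$, we have $a\ell\to\pi$, and the integral divided by $a$ tends to $\int_0^1\eta(1-\eta^2)^{-1/2}d\eta=1$. So the product is always $\pi$. The value at $y=0$ follows by symmetry.

In the interior of the segment, $qS=\sin\ell p\ne0$. At its ends, $1-\Delta^2$ vanishes to order $1+2\ord S$, so \eqref{dp} gives $\ord S=\ord G=0$. Finally, $P(\Sigma)=[0,a^2]\cup[1+a^2,\infty)$, and Proposition \ref{p-spec} applies.
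\end{proof}

\subsection{All other waves}

It remains to exclude any other nonreal band that produces only neutral modes. The obstruction is algebraic.

\begin{proposition}\label{p-other}
If the wave is of neither imaginary nor diagonal type, then $\Sigma\setminus\R$ contains an arc on which $P\notin[0,\infty)$. The wave is spectrally unstable.
\end{proposition}

\begin{proof}
Since $P$ has a nonreal root, $\Sigma\setminus\R$ contains an arc. If the assertion fails, then $P>0$ on some subarc $\Gamma$. Both $p$ and $q$ are real on $\Gamma$, and therefore so is the rational function
\[
H=\frac{dp}{dq}=\frac{G}{2zP'},\qquad H(0)=-1,\quad H(\infty)=1 .
\]
As $P$ and $H$ have real coefficients, $P(\bar z)=P(z)$ and $H(\bar z)=H(z)$ for $z\in\Gamma$.

By L\"uroth's theorem, the subfield $\C(P,H)$ of $\C(z)$ is generated by a single rational function $\varphi$. Since $\varphi$ is a rational expression in $P$ and $H$, we have $\varphi(\bar z)=\varphi(z)$ on $\Gamma$. Hence $\deg\varphi\ge2$.

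Since $H$ is a function of $\varphi$, we have $\varphi(0)\ne\varphi(\infty)$. After a M\"obius transformation, we may assume $\varphi(0)=0$ and $\varphi(\infty)=\infty$. Since $P$ is also a function of $\varphi$, every zero and every pole of $\varphi$ is then a pole of $P$. But $P$ has only the double poles $0$ and $\infty$. Thus $\varphi$ is a constant multiple of $z^2$.

It follows that $P$ is even, so $\omega=F=0$. Also $\bar z^2=z^2$ on $\Gamma$, so $\Gamma\subset i\R$. There $0<P=-y^2-b$, which gives $b<0$. The wave is then of diagonal type, a contradiction. Spectral instability follows from Proposition \ref{p-spec}.
\end{proof}

Propositions \ref{p-imag}--\ref{p-other} prove Theorem \ref{main}(a).

\begin{remark}
A wave with four eigenvalues on $i\R$ and four on the diagonals is unstable. This occurs, for example, for $F=0$, $b=\omega^2$ and $\omega<-1/2$.
\end{remark}

\section{Orbital stability of standing periodic waves}\label{s5}

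The following criterion applies to every wave and every $N$.

\begin{proposition}\label{p-stab}
If $S_N$ has no zeros in $\Sigma_+\setminus(0,\infty)$, then the wave is orbitally stable in $X_N^0$.
\end{proposition}

\begin{proof}
The zeros of $S_N$ lie in $\Sigma$ and are symmetric about $\R$, so they are all real. At a negative zero we have $\nu=0$. By \eqref{nu2}, such a zero is simple and $P>0$ there.

It suffices to consider smooth solutions. For these, the charge $\|\bu\|_{X_N^0}^2$ is conserved. Let $\mathcal T[\bu]=e^{iN\theta\sigma_3/2}\Phi(N\ell)$, where $\Phi$ now corresponds to $\bu(\cdot,t)$. By \eqref{lax}, $\partial_t\mathcal T=[M|_{x=0},\mathcal T]$, so $\tr\mathcal T$ is conserved as well.

Suppose that stability fails. Then, for some $\varepsilon>0$ that we may take as small as we wish, there are smooth solutions $\bu_n$ and times $t_n$ such that
\[
\bu_n(0)\to\bU\ \text{ in }X_N^0,\qquad \operatorname{dist}_{X_N^0}(\bu_n(t_n),\cO)=\varepsilon .
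\]
At $t=0$ the matrices $L$ converge in $L^1(0,N\ell)$, so $\mathcal T[\bu_n(0)]\to T^N$ for each $\lambda$. We write $\bu_n(t_n)=(u_n,v_n)$.

\medskip
\noindent{\em Step 1: a weak limit with the same discriminant.}
Put
\[
\chi_n(x)=\tfrac12\int_0^x(|u_n|^2-|v_n|^2)\,dx',\qquad (f_n,g_n)=e^{i\chi_n}(u_n,v_n).
\]
As in \cite{CPS}, the substitution $\psi=e^{i\chi_n\sigma_3/2}\phi$ removes the quadratic term from $L$. It gives $\phi_x=L^0(f_n,g_n)\phi$, where
\[
L^0(f,g)=\tfrac i4(z-z^{-1})\sigma_3-\tfrac i2(\lambda\hat g-\lambda^{-1}\hat f).
\]
Along a subsequence, $(u_n,v_n)\rightharpoonup\bu_*$ in $X_N^0$, and $\chi_n\to\chi$ pointwise by Helly's theorem. Then $(f_n,g_n)\rightharpoonup(f,g)=e^{i\chi}\bu_*$ in $L^2_{\rm loc}$.

For each $\lambda$, the fundamental matrices of $L^0(f_n,g_n)$ are bounded in $H^1_{\rm loc}$. Passing to the limit in their integral equations, we see that they converge locally uniformly to the fundamental matrix $\Phi^0$ of $L^0(f,g)$. With $\Theta=N\theta+\chi(N\ell)$, we obtain
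\[
\mathcal T[\bu_n(t_n)]\to T_*=e^{i\Theta\sigma_3/2}\Phi^0(N\ell).
\]
By conservation of the trace, $T_*=\Delta_NI+Y$, where $Y$ is traceless and holomorphic in $\lambda\in\C^*$. Moreover, $\det Y=\frac14S_N^2P$.

\medskip
\noindent{\em Step 2: the matrix $Y/S_N$ has no poles in $\C^*$.}
For real $\lambda$ we have $T_*\in SU(2)$, so $\|Y\|^2=\det Y=\frac14S_N^2P$. Hence $Y/S_N$ has no poles at the positive zeros of $S_N$.

For imaginary $\lambda$, all monodromy matrices belong to $SU(1,1)$. Their traceless parts have the form
\begin{equation}\label{su11}
\begin{pmatrix}i\alpha&\bar\beta\\ \beta&-i\alpha\end{pmatrix},\qquad \alpha\in\R,\qquad \alpha^2-|\beta|^2=1-\big(\tfrac12\tr\mathcal T\big)^2 .
\end{equation}
Fix $z<0$ with $S_N^2P>0$. For large $n$, the conserved quantity on the right of \eqref{su11} has a positive lower bound. So $\alpha$ stays away from zero along the solution $\bu_n(t)$ and cannot change sign. For $T^N$ we have $\alpha=\frac14S_NA|_{x=0}$. The entry $\alpha_*$ of $Y$ therefore satisfies
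\begin{equation}\label{sign}
\operatorname{sign}\alpha_*=\operatorname{sign}\big(S_NA|_{x=0}\big)\qquad\text{whenever } z<0,\ S_N^2P>0 .
\end{equation}

Let $z_0$ be a negative zero of $S_N$. There $\frac14A^2=P+|B|^2>0$, and $S_N$ changes sign. By \eqref{sign}, $\alpha_*(z_0)=0$. Since $\det Y=0$ at $z_0$, the form \eqref{su11} gives $Y=0$ there. The zero of $S_N$ is simple, so $Y/S_N$ has no pole.

\medskip
\noindent{\em Step 3: growth at $0$ and $\infty$.}
The matrix $K_*(x,\lambda)=S_N^{-1}\Phi^0(x)Y\Phi^0(x)^{-1}$ is now holomorphic in $\lambda\in\C^*$. It satisfies
\begin{equation}\label{Kstar}
\partial_xK_*=[L^0(f,g),K_*],\qquad 4\det K_*=P .
\end{equation}
Also, $S_NK_*(x)$ is the traceless part of $e^{i\Theta\sigma_3/2}\Phi^0(x+N\ell)\Phi^0(x)^{-1}$.

Let $|\lambda|\ge1$, $\tau=\frac14|\im(z-z^{-1})|$ and $\mu=|f|+|g|$. For one index $j\in\{1,2\}$, every solution of $\phi_x=L^0\phi$ obeys
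\[
\partial_x|\phi|^2\le2\tau|\phi|^2-4\tau|\phi_j|^2+2|\lambda|\mu|\phi_1||\phi_2| .
\]
The right side is always at most $(2\tau+|\lambda|\mu)|\phi|^2$. If $z\in i\R$, then $4\tau\ge|\lambda|^2$, and it is at most $(2\tau+\mu^2)|\phi|^2$. Since $\mu$ is periodic and locally square integrable, we get
\[
\|S_NK_*\|\le Ce^{N\ell\tau+C|\lambda|}\ \text{ for }|\lambda|\ge1,\qquad \|S_NK_*\|\le Ce^{N\ell\tau}\ \text{ if also }z\in i\R .
\]

By Proposition \ref{p-dp}, $p=z/4+p_\infty+O(z^{-1})$ with $p_\infty\in\R$. Choose $r_0$ with $N\ell(p_\infty\pm r_0/4)\notin\pi\Z$. Then $N\ell p$ stays away from $\pi\Z$ for large $z$ on the circles $|z|=r_0+4\pi n/(N\ell)$, $n\in\mathbb N$, and on $i\R$. At these points $|S_N|=|\sin(N\ell p)/q|\ge C^{-1}|z|^{-1}e^{N\ell\tau}$.

The maximum principle between consecutive circles gives $\|K_*\|\le Ce^{C|\lambda|}$ for $|\lambda|\ge1$. On the four diagonal rays in the $\lambda$-plane we have $\|K_*\|\le C|\lambda|^2$. These rays bound sectors of opening $\pi/2$, so the Phragm\'en--Lindel\"of theorem gives $K_*=O(\lambda^2)$ as $\lambda\to\infty$. The same argument in $1/\lambda$ gives $K_*=O(\lambda^{-2})$ as $\lambda\to0$. Since $K_*(-\lambda)=\sigma_3K_*(\lambda)\sigma_3$, we conclude that
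\[
K_*=\tfrac i4(a_+z+a_0+a_-z^{-1})\sigma_3-\tfrac i2(\lambda K_++\lambda^{-1}K_-).
\]
The matrices $K_\pm$ are off-diagonal, and all coefficients are absolutely continuous in $x$.

\medskip
\noindent{\em Step 4: identification of the limit.}
The determinant in \eqref{Kstar} gives $a_\pm^2=1$, so $a_\pm$ are constant. Letting $z\to-\infty$ and $z\to0^-$ in \eqref{sign} shows that $a_\pm=1$. The coefficients of $\lambda^{\pm3}$ in the differential equation \eqref{Kstar} give $K_+=\hat g$ and $K_-=\hat f$. The coefficients of $z^{\pm1}$ in the determinant give
\[
\tfrac12a_0+|g|^2=-\omega-\tfrac12F,\qquad \tfrac12a_0+|f|^2=-\omega+\tfrac12F .
\]
Thus $|f|^2-|g|^2=F$ and $a_0=-2\omega-|f|^2-|g|^2$.

In terms of $\bU_1=e^{-iFx/2}(f,g)$, equations \eqref{Kstar} now read $K_x=[L,K]$ and $4\det K=P$. So $\bU_1$ solves \eqref{ode} with the same $(\omega,b,F)$ as $\bU$, and $|\bU_1|=|\bu_*|$. By weak lower semicontinuity and the compactness of $\cO$, the limit $\bu_*$ is within distance $\varepsilon$ of $\cO$. For small $\varepsilon$ this excludes the second alternative in Proposition \ref{p-waves}(ii). Hence $\bU_1\in\cO$.

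It follows that $\|\bu_*\|=\|\bU\|=\lim\|\bu_n(t_n)\|$, so the convergence to $\bu_*$ is strong. Then $\chi=Fx/2$ and $\bu_*=\bU_1\in\cO$. This contradicts $\operatorname{dist}(\bu_n(t_n),\cO)=\varepsilon$.
\end{proof}

\begin{corollary}\label{c-H1}
Under the same assumption, the wave is orbitally stable in $X_N^1$.
\end{corollary}

\begin{proof}
By \cite{PS}, the MTM has a phase-invariant local conservation law whose density is $|u_x|^2+|v_x|^2$ plus a polynomial. That polynomial consists of quartic terms with at most one derivative and sextic terms with none. Let $E$ be the integral of the density over $(0,N\ell)$.

If the data are close to $\cO$, then $\bu(t)=\bU_1+\bw$ with $\bU_1\in\cO$ and $\|\bw\|_{L^2}\le\varepsilon\le1$. Expand $E$ in $\bw$, integrate the linear terms by parts, and use $\|\bw\|_{L^\infty}^2\le C\|\bw\|_{L^2}\|\bw\|_{H^1}$. This gives
\[
E(\bu(0))-E(\bU)=E(\bU_1+\bw)-E(\bU_1)\ge\|\bw_x\|_{L^2}^2-C\varepsilon\big(1+\|\bw_x\|_{L^2}^2\big).
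\]
The claim follows, since $E$ is continuous on $X_N^1$.
\end{proof}

The assumption holds for all $N$ for waves of imaginary type, by Proposition \ref{p-imag}. It holds for $N=1$ for waves of diagonal type, by Proposition \ref{p-seg}. This proves Theorem \ref{main}(b) and the first half of (c).

\section{Nonlinear instability of standing periodic waves}\label{s6}

In this section $P$ has a nonreal root. We use the B\"acklund transformation of \cite[Proposition 2.1]{CPS}, which can be stated as follows. Let $(u,v)$ be a smooth solution of \eqref{mtm}, let $\phi\ne0$ solve \eqref{lax} with $z\notin\R$, and put $d=\lambda|\phi_1|^2+\bar\lambda|\phi_2|^2$. Then
\begin{equation}\label{BT}
\tilde u=\frac{-\bar d\,u+|z|^{-1}(z-\bar z)\bar\phi_1\phi_2}{d},\qquad
\tilde v=-\frac{d\,v+(z-\bar z)\bar\phi_1\phi_2}{\bar d}
\end{equation}
solves \eqref{mtm}. Moreover, $(\bar\phi_2,\bar\phi_1)/|d|$ solves \eqref{lax} for $(\tilde u,\tilde v)$ at the same $\lambda$. Since $|d|\ge|\re\lambda||\phi|^2$, the expression \eqref{BT} is a smooth function of the direction $[\phi]\in\mathbb{CP}^1$.

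\subsection{Solutions that leave the wave}

Fix $z\notin\R$ with $P(z)\ne0$. Take nonzero vectors $e_\pm$ with $K(0)e_\pm=\pm iqe_\pm$. Then
\[
\psi_\pm=e^{\pm iqt}e^{i\omega t\sigma_3/2}\Phi(x)e_\pm
\]
solve \eqref{lax} for the standing wave. For $\eta\in\C$, let $\bu^\eta$ be the solution \eqref{BT} obtained from $\phi=\psi_++\eta\psi_-$.

\begin{proposition}\label{p-BT}
These solutions have the following properties.
\begin{enumerate}
\item[(i)] $\bu^0=\bU_1e^{-i\omega t}$ with $\bU_1\in\cO$.
\item[(ii)] For some $\eta$, the function $|u^\eta|^2-|v^\eta|^2-F$ is not identically zero at $t=0$.
\item[(iii)] If $|c|<1$ and $N\ell(p+cq)\in\pi\Z$, then
\[
\bu^\eta(x+N\ell,t+cN\ell)=e^{iN(\theta-c\omega\ell)}\bu^\eta(x,t).
\]
If also $\sigma=2\im q>0$, then $\bu^\eta-\bu^0$ and each of its derivatives are $O(e^{\sigma(t-cx)})$ as $\sigma(t-cx)\to-\infty$. The constants remain bounded under small changes of the wave and of $z$, even if $\sigma\to0$.
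\end{enumerate}
\end{proposition}

\begin{proof}
(i) Formula \eqref{BT} shows that $\bu^0=\bU_1(x)e^{-i\omega t}$. Let $F_1$, $h_1$ and $P_1$ correspond to $\bU_1$. The new solution of \eqref{lax} has the form $e^{-iqt}e^{i\omega t\sigma_3/2}\tilde\Psi(x)$, so $P_1(z)=4q^2=P(z)$. By \eqref{P}, this means $\frac12(F_1-F)(z-z^{-1})=h_1-h$. Since $z-z^{-1}\notin\R$, we get $F_1=F$ and $h_1=h$. Now apply Proposition \ref{p-waves}(iii).

(ii) Take $x_0$ with $B(x_0,\lambda)\ne0$. As $\eta$ ranges over $\C$, the direction of $\phi(x_0,0)$ takes all values in $\mathbb{CP}^1$ but one. For the direction $(1,m)$ with $m\to0$, formula \eqref{BT} gives
\[
|\tilde u|^2-|\tilde v|^2=F-2|z|^{-1}\re\big[(z-\bar z)\,m\,\overline{B(x_0,\lambda)}\big]+O(|m|^2).
\]
This is not constant in $m$.

(iii) We have
\[
\psi_\pm(x+\ell,t+c\ell)=e^{\pm i\ell(p+cq)}e^{-i(\theta-c\omega\ell)\sigma_3/2}\psi_\pm(x,t).
\]
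After $N$ steps the two scalar factors coincide, which gives the first claim. Next, the vectors $\phi_\pm=e^{\mp i(px+qt)}\psi_\pm$ are bounded together with all their derivatives, and they are bounded away from zero. The direction of $\phi$ is that of $\phi_++\eta e^{-2i(px+qt)}\phi_-$. Since $\im p=-c\im q$, the exponential has modulus $e^{\sigma(t-cx)}$.
\end{proof}

The size of the excursion in (ii) does not depend on the growth rate $\sigma$. For this reason, a wave inherits nonlinear instability from its neighbors.

\begin{proposition}\label{p-near}
Let $\bU_n\to\bU$ within the family of Proposition \ref{p-waves}(i). Let $c_n\to0$ and $z_n\to z\notin\R$, with $P(z)\ne0$. Suppose that
\[
\ell_n\sqrt{1-c_n^2}=\ell,\quad \theta_n-c_n\omega_n\ell_n=\theta,\quad N\ell_n(p_n+c_nq_n)(z_n)\in\pi\Z,\quad q_n(z_n)\notin\R .
\]
Then $\bU$ is $N$-unstable.
\end{proposition}

\begin{proof}
Choose the common sign of $(p_n,q_n)$ so that $\im q_n(z_n)>0$. Along a subsequence, $q_n(z_n)$ and the normalized eigenvectors $e_\pm$ converge. Fix $\eta$ as in Proposition \ref{p-BT}(ii) for the limit, and let $\bu_n$ be the boost \eqref{boost} of $\bu_n^\eta$ with velocity $c_n$.

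By Proposition \ref{p-BT}(iii), $\bu_n(t)\in X_N^k$ for all $k$ and $t$. Also, $\bu_n(0)\to\bu^\eta(0)$ locally uniformly. So \eqref{escape} holds at $t=0$ for all large $n$, with fixed $J$ and $\varepsilon_0$.

The boost turns $t-c_nx$ into $\sqrt{1-c_n^2}\,t$. Hence, as $t\to-\infty$, the solution $\bu_n(t)$ approaches the boost of $\bu_n^0$ in $X_N^k$. By Proposition \ref{p-BT}(i), the distance from the latter to $\cO$ tends to zero as $n\to\infty$, uniformly in $t$. We take $n$ large and start the solution at a large negative time. Translations and a phase rotation then give the required data.
\end{proof}

For a wave of neither type, $p$ is real and nonconstant on the arc of Proposition \ref{p-other}, and $q\notin\R$ there. For every large $N$, the arc contains a point with $N\ell p\in\pi\Z$. Proposition \ref{p-near} with $\bU_n=\bU$ and $c_n=0$ proves Theorem \ref{main}(d).

\subsection{Unstable neighbors of the diagonal waves}

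We now deform a diagonal wave while keeping its period and phase shift fixed. Standing waves suffice for $N\ge3$. For $N=2$ we use slowly traveling waves with $F\ne0$.

\begin{proposition}\label{p-def}
Let $\bU$ be of diagonal type with period $\ell_0$, and let $N\ge2$. For $(\omega,c)$ near $(0,0)$ there are a wave $\bU_{\omega,c}$ of frequency $\omega$ and a point $z_{\omega,c}$, both smooth in $(\omega,c)$, such that
\begin{equation}\label{match}
\ell\sqrt{1-c^2}=\ell_0,\qquad \theta-c\omega\ell=\pi,\qquad N\ell(p+cq)(z_{\omega,c})\in\pi\Z .
\end{equation}
Here $\bU_{0,0}=\bU$, and $z_{0,0}$ is an interior point of the segment $\Sigma_+$. If $c>0$, or if $c=0$ and $N\ge3$, then $\omega\mapsto\im q(z_{\omega,c})$ has a simple zero at $\omega=0$.
\end{proposition}

\begin{proof}
By \eqref{theta}, the second condition in \eqref{match} is $F\langle1+\re W^{-1}\rangle=-2c\omega$. At $\bU$, the Jacobian of the first two conditions with respect to $(b,F)$ is triangular. Its diagonal entries are $\partial_b\ell\ne0$ and $1+\kappa/a^2$, by Proposition \ref{p-diag}. So these conditions determine $b$ and $F$ as smooth functions of $(\omega,c)$.

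Fix $c$, and let a dot denote $\partial_\omega$ at $\omega=0$ with $z$ fixed. At $\omega=0$ we have $F=0$, so $\bU_{0,c}$ is a diagonal wave. Let $a$ and $\kappa$ be its constants. Then
\begin{equation}\label{Fdot}
\dot F=-\frac{2ca^2}{a^2+\kappa}.
\end{equation}

We use the variables \eqref{sy}. By subtracting a multiple of $\pi/\ell$, we make $p$ vanish at the simple root of $P$ that continues $y=a$. At $\omega=0$, formula \eqref{pq} gives
\[
p_\zeta=-\frac{y^2+\kappa}{4q},\qquad q_\zeta=-\frac{yr}{4q}.
\]
By Proposition \ref{p-seg} and the implicit function theorem, the equation
\begin{equation}\label{dbl}
p+cq=\pi/(N\ell)
\end{equation}
defines $z_{\omega,c}$ smoothly, and $\zeta$ is real at $\omega=0$. In the cases listed in the proposition, $p<\pi/(2\ell)$ at $z_{0,c}$. Hence $y>0$ there.

Next we compute $\im\dot q$ and $\im\dot p$ on the segment. Up to real constants,
\[
\dot P=-i(2y+\dot Fr),\qquad \dot G=-2i(2y+\dot Fr).
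\]
The omitted constants amount to varying $a$ and $\kappa$ in \eqref{pq}. Their contributions to $\dot p$ and $\dot q$ are real, so we discard them. Using $\dot q=\dot P/(8q)$, $G=-4(y^2+\kappa)$ and $4q^2=a^2-y^2$, we find
\[
\partial_\zeta\dot p=\frac{\dot G}{16q}-\frac{G\dot q}{16q^2}=\frac{(a^2+\kappa)\dot P}{32q^3}
=\partial_\zeta\left[-i\,\frac{a^2+\kappa}{8q}\left(\frac{2r}{1+a^2}+\frac{\dot Fy}{a^2}\right)\right].
\]
The last step uses $\partial_\zeta(r/q)=(1+a^2)y/(4q^3)$ and $\partial_\zeta(y/q)=a^2r/(4q^3)$.

To fix the constant of integration, note that $p(\zeta)$ is half the integral of $G/(16q)$ along a fixed loop that starts at $\zeta$ on the branch $-q$, encircles the root, and returns to $\zeta$. We may differentiate under this integral. The primitive above is odd in $q$, so no constant appears. Therefore
\[
\im\dot q=-\frac{2y+\dot Fr}{8q},\qquad \im\dot p=-\frac{a^2+\kappa}{8q}\left(\frac{2r}{1+a^2}+\frac{\dot Fy}{a^2}\right).
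\]

The imaginary part of the derivative of \eqref{dbl} is $(p_\zeta+cq_\zeta)\im(d\zeta/d\omega)+\im\dot p+c\im\dot q=0$. Hence
\[
\frac{d}{d\omega}\im q(z_{\omega,c})\Big|_{\omega=0}=\frac{p_\zeta\im\dot q-q_\zeta\im\dot p}{p_\zeta+cq_\zeta}.
\]
We simplify the numerator with $r^2=1+y^2$ and the identities
\begin{align*}
(y^2+\kappa)(1+a^2)-(1+y^2)(a^2+\kappa)&=-4(1-\kappa)q^2,\\
a^2(y^2+\kappa)-y^2(a^2+\kappa)&=4\kappa q^2 .
\end{align*}
Inserting \eqref{Fdot}, we obtain
\[
\frac{d}{d\omega}\im q(z_{\omega,c})\Big|_{\omega=0}
=\frac{q}{y^2+\kappa+cyr}\left[\frac{(1-\kappa)y}{1+a^2}+\frac{c\kappa r}{a^2+\kappa}\right].
\]
This is positive, because $y>0$, $c\ge0$ and $0<\kappa<1$.
\end{proof}

Take $c_n\downarrow0$, and then $\omega_n\ne0$ so small that $\omega_n\to0$ and $q(z_{\omega_n,c_n})\notin\R$. Proposition \ref{p-near} shows that the diagonal wave is $N$-unstable for every $N\ge2$. This completes the proof of Theorem \ref{main}(c).

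\subsection{Compactly supported perturbations}

We prove Theorem \ref{main}(e) by cutting off the solutions $\bu^\eta$ with $c=0$.
\begin{itemize}
\item For a wave of neither type, we use the wave itself with one large $N$, and we put $\delta=0$. The rate $\sigma>0$ is fixed.
\item For a diagonal wave, we use $\bU_{\delta,0}$ with $N=3$ and small $\delta>0$. By Proposition \ref{p-def}, $\sigma\ge\delta/C$. Since $\bU_{\delta,0}$ and $\bU$ have the same period and phase shift, $\bU_{\delta,0}-\bU=O(\delta)$ in $W^{k,\infty}(\R)$.
\end{itemize}
In both cases $\bu^\eta(0)$ satisfies \eqref{escape} with fixed $J$ and $\varepsilon_0$. By Proposition \ref{p-BT}, whenever $\sigma t_0$ is large there is $\bU_1\in\cO$ with
\[
\|\bu^\eta(-t_0)-\bU_1\|_{W^{k,\infty}(\R)}\le C(\delta+e^{-\sigma t_0}).
\]
Let $\bw$ be this difference multiplied by a smooth cutoff that equals one on $J+[-t_0,t_0]$ and vanishes at distance one from that interval. Then
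\[
\|\bw\|_{H^k(\R)}\le C\sqrt{t_0}\,(\delta+e^{-\sigma t_0}).
\]
In the first case the right side tends to zero as $t_0\to\infty$. In the second case it tends to zero as $\delta\to0$ with $t_0=\delta^{-3/2}$.

By the finite speed of propagation, the solution with data $\bU_1+\bw$ equals $\bu^\eta(0)$ on $J$ after time $t_0$. A translation and a phase rotation replace $\bU_1$ by $\bU$. This completes the proof of Theorem \ref{main}. \qed

\section{Conclusion}\label{s7}

The spectral criterion of \cite{CP} holds for every standing periodic wave of the MTM, including waves with $|U|\ne|V|$ and waves with multiple eigenvalues. Only the waves of imaginary type are orbitally stable for all multiples of the period. A diagonal wave has no growing mode, but for each $N\ge2$ it is a limit in $X_N^k$ of linearly unstable waves. Their growth rates tend to zero, while the size of their nonlinear excursions does not.

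Two questions are left open. First, we proved the criterion of Proposition \ref{p-stab} to be sufficient for each fixed $N$, and necessary for diagonal waves. In general, a zero of $S_N$ with $P\notin[0,\infty)$ gives a growing subharmonic mode by \eqref{char}, but we have not treated all the neutral cases. Second, the compactness proof of orbital stability gives no rate and no uniformity in $N$. It therefore does not decide the stability of waves of imaginary type under localized perturbations.

\end{document}
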